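\documentclass[twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\defemph}[1]{\textbf{\textsl{#1}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\monus}{\mathbin{\dot{-}}}
\newcommand{\fl}[2]{\lfloor #1 \rfloor_{#2}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\Cons}{\mathsf{Cons}}
\newcommand{\Node}{\mathsf{Node}}
\newcommand{\State}{\mathsf{State}}
\newcommand{\Step}{\mathsf{Step}}

\begin{document}

\title{Presburger Arithmetic with Two Powers Is Undecidable\\ at One Quantifier Alternation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Presburger arithmetic expanded with predicates for the powers
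of two multiplicatively independent integers, such as $2$ and $3$. The
existential fragment of this theory is known to be decidable, and the
$\exists^*\forall^*\exists^*$ fragment to be undecidable. We settle the
remaining case by proving that the $\exists^*\forall^*$ fragment is
undecidable, even with a single existential quantifier and a bounded
number of universal ones. The same holds for any two sets of natural
numbers in which the quotients of consecutive elements converge to
multiplicatively independent algebraic numbers greater than $1$, for
example the Fibonacci numbers and the powers of $2$. The proof stores a
linked list in the leading digits of powers. Kronecker's theorem places
the entries of the list, and Baker's theorem excludes spurious ones.
\end{abstract}

\section{Introduction}

\defemph{Presburger arithmetic} is the first-order theory of the
structure $\langle \N;0,1,<,+\rangle$. For an integer $\alpha\geq 2$, let
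$\alpha^{\N}=\{1,\alpha,\alpha^2,\ldots\}$. Two real numbers
$\alpha,\beta>1$ are \defemph{multiplicatively independent} if
$\alpha^r\beta^s=1$ has no solution in integers other than $r=s=0$. For
two such integers, this paper is concerned with the structure
\begin{equation}
\label{structure}
\langle \N;\,0,1,<,+,\alpha^{\N},\beta^{\N}\rangle \, .
\end{equation}

The standard example is $\alpha=2$, $\beta=3$. An existential sentence can
then ask whether some power of $3$ exceeds a power of $2$ by exactly
$13$. With one alternation of quantifiers, a sentence can ask whether
every solution of one system of linear constraints on powers extends to
a solution of another. There are thus two basic decision problems, in
both of which $\varphi$ is a given quantifier-free formula:

\begin{itemize}
\item The \defemph{Existential Problem}: does
  $\exists \vec{z}\,\varphi(\vec{z})$ hold in~(\ref{structure})?
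\item The \defemph{$\exists\forall$ Problem}: does
  $\exists \vec{z}\,\forall \vec{y}\,\varphi(\vec{z},\vec{y})$ hold
  in~(\ref{structure})?
\end{itemize}

Presburger arithmetic is decidable~\cite{Pre29}, and by the work of
B\"uchi and of Sem\"enov it stays so when one set of powers is
added~\cite{Buc60,BHMV94,Sem80}. Two independent bases behave very
differently. Write $V_\alpha(y)$ for the largest power of $\alpha$ dividing
$y$. Villemaire~\cite{Vil92} proved that adding both $V_\alpha$ and
$V_\beta$ leads to undecidability, and B\`es~\cite{Bes97} showed that
$V_\alpha$ and $\beta^{\N}$ are enough. The theory of~(\ref{structure}) itself
resisted until 2022, when Hieronymi and Schulz~\cite{HS22} proved it
undecidable. A new method was required, since multiplication is not
definable in this structure~\cite{Sch23}.

Attention then turned to the number of quantifier alternations.
Karimov, Luca, Nieuwveld, Ouaknine, and Worrell~\cite{KLNOW25} proved that
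the Existential Problem is decidable. They also refined the argument
of~\cite{HS22} to obtain undecidability of the
$\exists^*\forall^*\exists^*$ fragment. This leaves the $\exists\forall$
Problem, which Karimov, Nieuwveld, and Ouaknine record as open in their
September 2026 study of the Hieronymi--Schulz method~\cite{KNO26}. We
know of no later progress on it.

The results of this paper are the following:

\begin{itemize}
\item The $\exists\forall$ Problem is undecidable for all multiplicatively
  independent integers $\alpha,\beta\geq 2$. More precisely, it is complete
  for the recursively enumerable sets, and one existential quantifier
  followed by a fixed number of universal quantifiers suffices.

\item Undecidability persists when $\alpha^{\N}$ and $\beta^{\N}$ are replaced
  by any two sets in which the quotients of consecutive elements
  converge to multiplicatively independent algebraic numbers greater
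  than $1$. This covers the value sets of linear recurrence sequences
  with a single dominant root.

\item The $\exists^*\forall^*$ fragment is undecidable for Presburger
  arithmetic expanded by $V_\alpha$ and $V_\beta$, by the two functions
  $n\mapsto\alpha^n$ and $n\mapsto\beta^n$, or by the single predicate
  $\{2^n+3^n : n\in\N\}$.
\end{itemize}

Together with~\cite{KLNOW25}, the first result determines exactly how many
quantifier blocks can be decided in~(\ref{structure}): one, but not two.

Our main tool comes from the work of Ouaknine and Worrell on the
Positivity Problem for linear recurrence sequences~\cite{OW14}. In the
critical case of that problem, Kronecker's theorem shows that an orbit
comes arbitrarily close to a target. Baker's theorem shows that it does
so no faster than an inverse polynomial, so that exponentially small
terms cannot affect the outcome. They use this pairing to obtain an
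algorithm. We use it to construct an orbit that meets a prescribed
sequence of exponentially small targets and avoids all the others.

Several further ideas are borrowed. Storing data in the leading digits
of powers, by choosing a real parameter from nested intervals, is due
to Hieronymi and Schulz~\cite{HS22}, and counter machines are simulated in
this way in~\cite{KNO26}. Separating small from large gaps between
exponents before applying Baker's theorem is a technique familiar from
Stewart~\cite{Ste80}, and the quantitative density estimate in
Section~\ref{tools} is in the manner of Tijdeman~\cite{Tij74}. The new
ingredients are an encoding in which each entry holds the address of the
next, and the proof that it can be realised without spurious entries.
Section~\ref{ratio} introduces the sets we work with and
Section~\ref{tools} collects the number theory. The main proof, preceded
by an outline, occupies Section~\ref{main}. Applications follow in
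Section~\ref{applications} and open questions in Section~\ref{conclusion}.

\section{Sets with a Limiting Ratio}
\label{ratio}

Let $\alpha>1$ be real. An infinite set $A=\{a_0<a_1<\cdots\}\subseteq\N$ has
\defemph{ratio} $\alpha$ if $a_{m+1}/a_m\to\alpha$. In that case
$a_{m+j}/a_m\to\alpha^j$ as $m\to\infty$, for every fixed $j\in\Z$.

For an integer $\alpha\geq2$, the set $\alpha^{\N}$ has ratio $\alpha$. More
generally, let $\langle u_n\rangle_{n=0}^\infty$ be an integer linear
recurrence sequence. Suppose that its exponential polynomial has a
single root $\alpha$ of maximum modulus, that $\alpha>1$, and that the
sequence is eventually positive. Then $u_n\sim c\,n^s\alpha^n$ for some
$c>0$ and $s\in\N$, so $\{u_n:n\in\N\}\cap\N$ has ratio $\alpha$, an algebraic
number. The Catalan numbers, with ratio $4$, are an example that
satisfies no such recurrence.

Write $\fl{y}{A}$ for the largest element of $A$ that is at most $y$, with
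$\fl{y}{A}=a_0$ when $y<a_0$. Thus $\fl{y}{A}$ always belongs to $A$. Write
$y\monus z=\max\{y-z,0\}$. In formulas, numerals and multiplication by
positive rational constants are abbreviations, removed by clearing
denominators and repeating additions.

\begin{lemma}
\label{definability}
Fix sets $A,B\subseteq\N$ that have ratios greater than $1$, and consider
the structure $\langle\N;0,1,<,+,A,B\rangle$.
\begin{enumerate}
\item There is a quantifier-free formula $\Cons(v,w)$ which holds iff $v<w$
  are consecutive elements of $A$.
\item Given a quantifier-free formula $\varphi$ that may also use the
  symbols $\fl{\cdot}{A}$, $\fl{\cdot}{B}$, and $\monus$, one can compute an
  equivalent universal formula without them. It has at most two
  quantifiers for each distinct subterm of $\varphi$ headed by one of
  these symbols.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ have ratio $\alpha$, and choose a rational $\rho\in(\alpha,\alpha^2)$.
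There is $m_0$ such that $a_{m+1}<\rho a_m<a_{m+2}$ for all $m\geq m_0$. For
$v\geq a_{m_0}$, the required property is therefore
$A(v)\wedge A(w)\wedge v<w<\rho v$. The finitely many remaining pairs are
listed explicitly.

It follows that $z=\fl{y}{A}$ is equivalent to
\[
\exists w\,\big[(y<a_0\wedge z=a_0)\vee(\Cons(z,w)\wedge z\leq y<w)\big]\, .
\]
The same applies to $B$, and the graph of $\monus$ is quantifier-free. For
each distinct subterm $\sigma$ headed by a new symbol, introduce a variable
$z_\sigma$ for its value and a variable $w_\sigma$ for the witness. The
required formula states that, for all values of these variables, if they
satisfy the matrices of the defining formulas, then $\varphi$ holds with
$z_\sigma$ in place of $\sigma$. This is equivalent to $\varphi$ because the
three functions are total.
\end{proof}

\section{Mathematical Tools}
\label{tools}

Throughout this section and the next, $\alpha,\beta>1$ are fixed
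multiplicatively independent real algebraic numbers, and
$A=\{a_0<a_1<\cdots\}$ and $B=\{b_0<b_1<\cdots\}$ are fixed sets of ratios
$\alpha$ and $\beta$. Logarithms are natural. For $t\in\R$, let
\[
[t]_\alpha=\min\{|t-j\log\alpha| : j\in\Z\}\, .
\]
We often use the bound $|\log(1+z)|\leq2|z|$, valid for $|z|\leq1/2$.

Since $\log\beta/\log\alpha$ is irrational, Kronecker's theorem in dimension
one shows that $\{\beta^i\alpha^{-j}: i\in\N,\ j\in\Z\}$ is dense in
$(0,\infty)$. This passes to $A$ and $B$.

\begin{proposition}
\label{density}
For every real $x>0$ there is a sequence of pairs $(m,n)$, with $m$ and
$n$ tending to infinity, along which $b_n/a_m\to x$.
\end{proposition}

\begin{proof}
Let $\delta>0$. For each $\rho\in[1,2\alpha]$, some pair $(i,j)\in\N\times\Z$
satisfies $|\rho\beta^i\alpha^{-j}-x|<\delta$. The same pair works for nearby
values of $\rho$, so by compactness finitely many pairs suffice. Given a
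large $n$, choose $m$ with $a_m\leq b_n<a_{m+1}$. Then $\rho=b_n/a_m$ lies in
$[1,2\alpha]$. For the corresponding pair,
$b_{n+i}/a_{m+j}=\rho\beta^i\alpha^{-j}(1+o(1))$, which is within $2\delta$ of
$x$ once $n$ is large enough.
\end{proof}

Let $h$ denote the absolute logarithmic Weil height. We need two standard
facts, for which see~\cite[Chap.~1]{BG06}. First, for integers $d\geq1$,
\begin{equation}
\label{height-upper}
h(1-\beta^{-d})\leq d\,h(\beta)+\log 2\, .
\end{equation}
Second, there is $c_0>0$ such that, for all $r,s\in\Z$,
\begin{equation}
\label{height-lower}
h(\alpha^r\beta^s)\geq c_0\max\{|r|,|s|\}\, .
\end{equation}
Indeed, by Dirichlet's $S$-unit theorem, the logarithmic embedding maps
the free group $\{\alpha^r\beta^s\}\cong\Z^2$ injectively onto a discrete
subgroup of a real vector space, and $h$ is the restriction of a norm on
that space.

The following form of Baker's theorem is a special case of the main
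result of~\cite{BW93}.

\begin{theorem}[Baker and W\"ustholz]
\label{baker}
For each number field $\mathbb{K}\subseteq\R$ there is a constant $C$ with
the following property. Let $\gamma_1,\gamma_2,\gamma_3$ be positive elements
of $\mathbb{K}$, let $R\geq3$, and let $s_1,s_2,s_3$ be integers of absolute
value at most $R$. If
$\Lambda=s_1\log\gamma_1+s_2\log\gamma_2+s_3\log\gamma_3$ is non-zero, then
\[
\log|\Lambda|>-C\log R\,\prod_{k=1}^{3}\max\{1,h(\gamma_k)\}\, .
\]
\end{theorem}

\begin{proposition}
\label{separation}
There are $c>0$ and $d_0\in\N$, with $\beta^{d_0}\geq2$, such that the
following hold for all $R\geq3$ and all integers $r,s$ with $|r|,|s|\leq R$.
\begin{enumerate}
\item If $(r,s)\neq(0,0)$, then $|r\log\alpha+s\log\beta|\geq R^{-c}$.
\item For every integer $d\geq d_0$, we have
  $|r\log\alpha+s\log\beta+\log(1-\beta^{-d})|\geq R^{-cd}$.
\end{enumerate}
\end{proposition}

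\begin{proof}
The first assertion follows from Theorem~\ref{baker} and multiplicative
independence. The second follows from Theorem~\ref{baker}
and~(\ref{height-upper}), provided that the linear form cannot vanish when
$d$ is large.

Suppose that it vanishes, and that $\beta^d\geq2$. Then
$\alpha^{-r}\beta^{-s}=1-\beta^{-d}$, so $(r,s)\neq(0,0)$.
By~(\ref{height-upper}) and~(\ref{height-lower}) we have $|r|,|s|\leq c_1d$,
where $c_1\geq3$ depends only on $\alpha$ and $\beta$. The first assertion now
gives
\[
(c_1d)^{-c}\leq|\log(1-\beta^{-d})|\leq2\beta^{-d}\, ,
\]
which fails for all large $d$.
\end{proof}

We keep this value of $d_0$ from now on. The last tool is a quantitative
version of density.

\begin{proposition}
\label{fast-density}
There is an integer $\kappa\geq1$ such that, for every integer $Q\geq3$ and
every $t\in\R$, some integer $n\in[Q^\kappa,2Q^\kappa]$ satisfies
$[t+n\log\beta]_\alpha\leq1/Q$.
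\end{proposition}

\begin{proof}
By Dirichlet's approximation theorem there is an integer $q$ with
$1\leq q\leq\lceil Q\log\alpha\rceil$ such that
$\delta=[q\log\beta]_\alpha\leq1/Q$. By Proposition~\ref{separation}(1),
$\delta\geq Q^{-c'}$ for a constant $c'$ depending only on $\alpha$ and
$\beta$. Consider the points
\[
t+(Q^\kappa+sq)\log\beta \, ,\qquad
s=0,1,\ldots,\lceil(\log\alpha)/\delta\rceil\, .
\]
They make a full turn of the circle $\R/(\log\alpha)\Z$ in steps of length
$\delta$, so one of them lies within $\delta$ of $0$. For these $s$, the
product $sq$ is at most a fixed power of $Q$, and we take $\kappa$ to be
its exponent.
\end{proof}

\section{Undecidability}
\label{main}

This section is devoted to the main result:

\begin{theorem}
\label{main-theorem}
Let $A,B\subseteq\N$ have ratios $\alpha,\beta>1$ that are algebraic and
multiplicatively independent. Then the halting problem is many-one
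reducible to the truth in $\langle\N;0,1,<,+,A,B\rangle$ of sentences
\[
\exists z\,\forall y_1\cdots\forall y_{k_0}\,\varphi(z,y_1,\ldots,y_{k_0})\, ,
\]
where $\varphi$ is quantifier-free and $k_0$ is an absolute constant.
\end{theorem}

\noindent
\textbf{High-Level Synopsis.} Take $A=2^{\N}$ and $B=3^{\N}$ for
concreteness. In~\cite{HS22}, a finite sequence is recorded by those powers
of $3$ in some range that lie unusually close to a power of $2$. The
distances supply the terms of the sequence. These powers are irregularly
spaced, and passing from one to the next takes an existential quantifier
inside the scope of a universal one.

We instead record the run of a counter machine by powers of $3$ of the form
\[
y=v+y'+e \, .
\]
Here $v$ is a power of $2$, the \emph{pointer} $y'$ is a much smaller power
of $3$, and the \emph{label} $e$ lies below a fixed threshold. Call such a $y$
a \emph{node}. Both $y'$ and $e$ are obtained from $y$ by rounding and
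subtracting, so by Lemma~\ref{definability} they can be used freely in a
universal formula. Our sentence says that the top node holds the initial
configuration, and that every node holding a non-halting configuration
points to a node holding the next one. Pointers decrease, so the sentence
can be true only if the machine halts.

The work lies in the converse. The sentence constrains \emph{every} node in
the range, so we must produce the intended nodes and no others. After
rescaling, this becomes a problem about one real number $x$, which must lie
in a chain of exponentially short intervals while avoiding many others of
a similar kind. We solve that problem first, then write down the
sentence, and finally return to the integers.

\subsection{Chains over the Reals.}

Fix $\varepsilon>0$ small enough that
\begin{equation}
\label{epsilon}
\varepsilon\leq\tfrac14\, ,\qquad \varepsilon\leq\beta-1\, ,\qquad
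8\varepsilon\sum_{i\geq1}i\beta^{-i}\leq\tfrac12\log\alpha\, .
\end{equation}

\begin{proposition}
\label{chain}
Let $G\geq1$ be an integer and let $J_1,\ldots,J_L\subseteq(0,\varepsilon)$ be
non-empty open intervals. There are $x\in(1,\alpha)$, integers
$0=i_0<i_1<\cdots<i_L$ with $i_k-i_{k-1}\geq G$, and integers
$j_1,\ldots,j_L$ such that:
\begin{enumerate}
\item For $1\leq k\leq L$, we have
  $x\beta^{i_k}-\alpha^{j_k}-x\beta^{i_{k-1}}\in J_k$.
\item If $i,d,j$ are integers with $d_0\leq d\leq i\leq i_L$ and
  $|x\beta^i-\alpha^j-x\beta^{i-d}|\leq\varepsilon$, then
  $i\in\{i_1,\ldots,i_L\}$.
\end{enumerate}
\end{proposition}

We work with $t=\log x\in(0,\log\alpha)$. For $i\geq1$, define the
\defemph{forbidden set}
\[
F_i=\big\{t\in(0,\log\alpha) :
[t+i\log\beta+\log(1-\beta^{-d})]_\alpha\leq4\varepsilon\beta^{-i}
\mbox{ for some $d$ with } d_0\leq d\leq i\big\}\, .
\]
Each $d$ contributes at most two intervals, of total length at most
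$8\varepsilon\beta^{-i}$. Hence $F_i$ is a union of at most $2i$ intervals, and
its Lebesgue measure satisfies
\begin{equation}
\label{measure}
|F_i|\leq8\varepsilon\, i\beta^{-i}\, .
\end{equation}

Suppose that $x\in(1,\alpha)$ and $d_0\leq d\leq i$, and put
$X=x\beta^i(1-\beta^{-d})\geq\beta^i/2$. If $|X-\alpha^j|\leq\varepsilon$, then
$|\alpha^j/X-1|\leq2\varepsilon\beta^{-i}\leq1/2$, whence
$|\log X-j\log\alpha|\leq4\varepsilon\beta^{-i}$. In other words,
\begin{equation}
\label{hit}
|x\beta^i-\alpha^j-x\beta^{i-d}|\leq\varepsilon
\quad\mbox{implies}\quad \log x\in F_i\, .
\end{equation}

For $g\in\N$, call a non-empty open interval $I\subseteq(0,\log\alpha)$
\defemph{$g$-clear} if $\bigcup_{i>g}F_i$ covers at most half of its measure.
The next lemma adds one link to a chain.

\begin{lemma}
\label{extension}
Let $I$ be $g$-clear, let $J\subseteq(0,\varepsilon)$ be a non-empty open
interval, and let $G\geq1$. There are integers $g^*\geq g+G$ and $j$, and a
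$g^*$-clear interval $I^*\subseteq I$, such that every $t\in I^*$ satisfies
\[
e^t(\beta^{g^*}-\beta^g)-\alpha^j\in J
\qquad\mbox{and}\qquad
t\notin F_i \ \mbox{ for } g<i<g^*\, .
\]
\end{lemma}

\begin{proof}
Let $H$ be an integer, taken sufficiently large in terms of
$\alpha,\beta,\varepsilon,g,G,I,J$. Implied constants may depend on these data
but not on $H$. Put $N=H^{3\kappa}$, with $\kappa$ as in
Proposition~\ref{fast-density}. We treat the ranges $i\leq H$,
$H<i\leq3N$, and $i>3N$ by different means.

\emph{Small indices.} The sets $F_i$ with $g<i\leq H$ consist of at most
$2H^2$ intervals in all, and cover at most half of $I$. So $I$ contains an
open interval $I'$ that avoids them and has length at least
$|I|/(4H^2+2)\geq4H^{-3}$. Let $t_0$ be the midpoint of $I'$.

Apply Proposition~\ref{fast-density} with $Q=H^3$. We obtain integers
$g^*\in[N,2N]$ and $j$ such that
\[
t_1=j\log\alpha-g^*\log\beta
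\]
satisfies $|t_1-t_0|\leq H^{-3}$. For large $H$ we have $g^*\geq g+G$ and
$g^*>H$. Since $0<t_1<\log\alpha$, we also have
$\beta^N\leq\alpha^j\leq\alpha\beta^{2N}$. Define
\[
I^*=\{\log(\alpha^j+\zeta)-\log(\beta^{g^*}-\beta^g) : \zeta\in J\}\, .
\]
This is precisely the set of $t$ with
$e^t(\beta^{g^*}-\beta^g)-\alpha^j\in J$. It is an open interval, and
\begin{equation}
\label{length}
|I^*|\geq\frac{|J|}{\alpha\beta^{2N}+1}\, .
\end{equation}
Each $t\in I^*$ satisfies
$t-t_1=\log(1+\zeta\alpha^{-j})-\log(1-\beta^{g-g^*})$ for some $\zeta\in J$.
Consequently
\begin{equation}
\label{close}
|t-t_1|\leq\varepsilon\beta^{-N}+2\beta^{g-N}\leq\beta^{-H}\, .
\end{equation}
In particular $|t-t_0|<2H^{-3}$, so $I^*\subseteq I'\subseteq I$. Thus $I^*$
avoids $F_i$ for $g<i\leq H$.

\emph{Intermediate indices.} We claim that $I^*$ avoids $F_i$ whenever
$H<i\leq3N$ and $i\neq g^*$. Suppose that $t\in I^*\cap F_i$, and let
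$d\geq d_0$ be as in the definition of $F_i$. By~(\ref{close}), and since
$4\varepsilon\leq1$,
\[
[t_1+i\log\beta+\log(1-\beta^{-d})]_\alpha\leq2\beta^{-H}\, .
\]
Put $s=i-g^*$, so that $0<|s|\leq3N$. By the definition of $t_1$, there is an
integer $r$ with
\begin{equation}
\label{form}
|r\log\alpha+s\log\beta+\log(1-\beta^{-d})|\leq2\beta^{-H}\, .
\end{equation}
Necessarily $|r|=\mathcal{O}(N)$, so Proposition~\ref{separation} applies with
$R=H^{\mathcal{O}(1)}$. There are two cases.

(i)~If $d>\sqrt{H}$, then $|\log(1-\beta^{-d})|\leq2\beta^{-\sqrt H}$. As
$s\neq0$, Proposition~\ref{separation}(1) and~(\ref{form}) give
\[
H^{-\mathcal{O}(1)}\leq|r\log\alpha+s\log\beta|\leq4\beta^{-\sqrt H}\, .
\]

(ii)~If $d\leq\sqrt H$, then Proposition~\ref{separation}(2)
and~(\ref{form}) give
\[
H^{-\mathcal{O}(\sqrt H)}\leq2\beta^{-H}\, .
\]

The implied constants do not depend on $i$, $d$, or $t$, and both
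inequalities fail for large $H$. This proves the claim. Combined with the
first step, it shows that $I^*$ avoids $F_i$ for all $g<i<g^*$.

\emph{Large indices.} By the claim, $I^*$ also avoids $F_i$ for
$g^*<i\leq3N$. By~(\ref{measure}), the sets $F_i$ with $i>3N$ have total
measure $\mathcal{O}(N\beta^{-3N})$. By~(\ref{length}), this is less than
$|I^*|/2$ for large $H$. Hence $I^*$ is $g^*$-clear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{chain}]
By~(\ref{epsilon}) and~(\ref{measure}), the interval $I_0=(0,\log\alpha)$ is
$0$-clear. For $k=1,\ldots,L$, apply Lemma~\ref{extension} with $I=I_{k-1}$,
$g=i_{k-1}$, and $J=J_k$, and name the results $I_k$, $i_k$, and $j_k$. The
intervals $I_k$ are nested. Choose any $t\in I_L$ and let $x=e^t$. The first
assertion is immediate. Moreover, $t\notin F_i$ for every $i$ in
$\{1,\ldots,i_L\}\setminus\{i_1,\ldots,i_L\}$, so the second assertion follows
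from~(\ref{hit}).
\end{proof}

\subsection{The Sentence.}

A \defemph{two-counter machine} $\mathcal{M}$ has states $0,\ldots,f$ and
counters $c_1,c_2$ ranging over $\N$. State $f$ is the halting state. Every
other state $q$ carries an instruction of one of two kinds, where
$\ell\in\{1,2\}$:
\begin{itemize}
\item increment $c_\ell$ and go to $q'$;
\item if $c_\ell=0$ go to $q'$, and otherwise decrement $c_\ell$ and go to
  $q''$.
\end{itemize}
A configuration is a triple $(q,c_1,c_2)$. Whether $\mathcal{M}$ halts from
$(0,0,0)$ is complete for the recursively enumerable sets~\cite{Min67}.

Fix an integer $K>\beta^{d_0}$. Given $\mathcal{M}$, compute rationals
$\tau_0,\ldots,\tau_{f+1}$ with $\alpha^{q-1}<\tau_q<\alpha^q$. Define the terms
\begin{align*}
\nxt(y)&=\fl{y\monus\fl{y}{A}}{B}\, , &
e_1(y)&=(y\monus\fl{y}{A})\monus\nxt(y)\, ,\\
u_\ell(y)&=\fl{e_\ell(y)}{A}\quad(\ell=1,2,3)\, , &
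e_{\ell+1}(y)&=e_\ell(y)\monus u_\ell(y)\quad(\ell=1,2)\, .
\end{align*}
Thus $\nxt(y)$ is the pointer of $y$ and $e_1(y)$ is its label, while
$u_1(y),u_2(y),u_3(y)\in A$ are the first three terms in the greedy
expansion of the label.

The formulas below have three parameters: the top node $Y$, a lower bound
$Z$ on pointers, and a threshold $T$ on labels. Let
\begin{align*}
\Node(y)\ &\equiv\ B(y)\wedge y\leq Y\wedge Z\leq\nxt(y)
  \wedge K\cdot\nxt(y)<y\wedge e_1(y)<T\, ,\\
\State_q(y)\ &\equiv\ \tau_q\,u_3(Y)\leq u_3(y)<\tau_{q+1}\,u_3(Y)\, .
\end{align*}
For given $y$, at most one of the formulas $\State_q(y)$ holds. We say that
$y$ \defemph{represents} the configuration $(q,c_1,c_2)$ if $\State_q(y)$ holds
and, for $\ell=1,2$, the element $u_\ell(y)$ comes exactly $c_\ell$ places after
$u_\ell(Y)$ in the enumeration of $A$.

For $q<f$ we define $\Step_q(y)$, abbreviating $\nxt(y)$ to $y'$. If $q$
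increments $c_\ell$, then $\Step_q(y)$ is
\[
u_{3-\ell}(y')=u_{3-\ell}(y)\wedge\Cons(u_\ell(y),u_\ell(y'))
\wedge\State_{q'}(y')\, .
\]
If $q$ tests $c_\ell$, then $\Step_q(y)$ is
\begin{align*}
u_{3-\ell}(y')=u_{3-\ell}(y)\ \wedge\ \Big[&\big(u_\ell(y)=u_\ell(Y)
  \wedge u_\ell(y')=u_\ell(y)\wedge\State_{q'}(y')\big)\\
\vee\ &\big(u_\ell(y)\neq u_\ell(Y)\wedge\Cons(u_\ell(y'),u_\ell(y))
  \wedge\State_{q''}(y')\big)\Big]\, .
\end{align*}
Directly from these definitions we have the following.

\begin{quote}
$(*)$ If $y$ represents a configuration with state $q<f$, then $\Step_q(y)$
holds iff $\nxt(y)$ represents the successor configuration.
\end{quote}

Let $\Psi(Y,Z,T)$ be the formula
\[
\Node(Y)\wedge\State_0(Y)\wedge\forall y\bigwedge_{q<f}
\Big(\Node(y)\wedge\State_q(y)\ \rightarrow\
\Node(\nxt(y))\wedge\Step_q(y)\Big)\, .
\]
Finally, we pack the three parameters into one variable $z$ by substituting
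\begin{equation}
\label{packing}
Y=\fl{z}{B}\, ,\qquad Z=\fl{z\monus Y}{B}\, ,\qquad
T=(z\monus Y)\monus Z\, .
\end{equation}
Let $\Phi_{\mathcal{M}}$ be the sentence $\exists z\,\Psi(Y,Z,T)$.

The subterms of $\Phi_{\mathcal{M}}$ headed by $\fl{\cdot}{A}$,
$\fl{\cdot}{B}$, or $\monus$ all come from one finite list, which does not
depend on $\mathcal{M}$, $A$, or $B$. By Lemma~\ref{definability}, we can
therefore compute from $\mathcal{M}$ an equivalent sentence of the shape
required in Theorem~\ref{main-theorem}. It remains to prove that
$\Phi_{\mathcal{M}}$ holds iff $\mathcal{M}$ halts.

\subsection{Correctness.}

Suppose first that $\Psi(Y,Z,T)$ holds for some $Y,Z,T$. Then $Y$ is a node
representing $(0,0,0)$. If a node $y$ represents a non-halting
configuration, then by $(*)$ the number $\nxt(y)$ is a node representing its
successor, and $\nxt(y)<y$. There is no infinite decreasing sequence in $\N$,
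so $\mathcal{M}$ halts.

Conversely, suppose that $\mathcal{M}$ halts. Number the configurations of its
run backwards, as $C_L,C_{L-1},\ldots,C_1$, so that $C_L=(0,0,0)$ and $C_1$ is
halting.

\emph{The labels.} Let $W$ bound all states and counter values in the run.
Choose an integer $M$ with
\begin{equation}
\label{spacing}
\alpha^{W+1-M}\leq\min\{\alpha-1,\varepsilon\}\, .
\end{equation}
For $C_k=(q,c_1,c_2)$, put
\[
p_{k,1}=c_1-M\, ,\qquad p_{k,2}=c_2-2M\, ,\qquad p_{k,3}=q-3M\, ,
\]
and let
\[
J_k=\big(\alpha^{p_{k,1}}+\alpha^{p_{k,2}}+\alpha^{p_{k,3}},\ \,
\alpha^{p_{k,1}}+\alpha^{p_{k,2}}+\alpha^{p_{k,3}+1}\big)\, .
\]
By~(\ref{spacing}), $\alpha^{p_{k,\ell+1}+1}\leq(\alpha-1)\alpha^{p_{k,\ell}}$ for
$\ell=1,2$. Taking $\ell=3,2,1$ in turn, we see that every $\zeta\in J_k$
satisfies
\begin{equation}
\label{greedy}
\alpha^{p_{k,\ell}}<\zeta-\sum_{\ell'<\ell}\alpha^{p_{k,\ell'}}
<\alpha^{p_{k,\ell}+1}\, .
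\end{equation}
In particular $J_k\subseteq(0,\varepsilon)$, since
$\alpha^{p_{k,1}+1}\leq\varepsilon$.

\emph{The parameters.} Choose an integer $G\geq1$ with
\begin{equation}
\label{gap}
\beta^G>K\, ,\qquad \beta^{1-G}<1-1/\alpha\, ,\qquad \beta^{1-G}<\beta-1\, .
\end{equation}
Let $x$, $i_0,\ldots,i_L$, and $j_1,\ldots,j_L$ be given by
Proposition~\ref{chain}, and write
\[
\zeta_k=x\beta^{i_k}-\alpha^{j_k}-x\beta^{i_{k-1}}\in J_k\, .
\]
As $x>1$ and $\varepsilon\leq\beta-1$, we have
\begin{equation}
\label{room}
x\beta^i+\varepsilon<x\beta^{i+1}\qquad\mbox{for all } i\geq0\, .
\end{equation}

By Proposition~\ref{density}, fix a sequence of pairs $(m,n)$ along which
$b_n/a_m\to x$. All limits below are taken along this sequence, and
`eventually' means for all but finitely many of its members. For fixed
integers $i$ and $j$, we have $a_{m+j}/a_m\to\alpha^j$ and
$b_{n+i}/a_m\to x\beta^i$. This gives the following rule for evaluating the
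rounding functions.

\begin{quote}
$(**)$ Let $w\in\N$ depend on $(m,n)$, with $w/a_m\to\omega$. If
$\alpha^j<\omega<\alpha^{j+1}$, then eventually $\fl{w}{A}=a_{m+j}$. If
$x\beta^i<\omega<x\beta^{i+1}$, then eventually $\fl{w}{B}=b_{n+i}$.
\end{quote}

Put $y_k=b_{n+i_k}$ for $0\leq k\leq L$, and let
\[
Y=y_L\, ,\qquad Z=y_0\, ,\qquad T=\lceil\varepsilon a_m\rceil\, ,\qquad
z=Y+Z+T\, .
\]
We make three claims, each of which holds eventually.

\begin{enumerate}
\item[] Claim 1: The numbers $z,Y,Z,T$ satisfy~(\ref{packing}).
\item[] Claim 2: For $1\leq k\leq L$, the number $y_k$ is a node that
  represents $C_k$, and $\nxt(y_k)=y_{k-1}$.
\item[] Claim 3: There are no nodes other than $y_1,\ldots,y_L$.
\end{enumerate}

For Claim~1, note that $(Z+T)/a_m\to x+\varepsilon$, which lies in $(x,x\beta)$
by~(\ref{room}). Also $z/a_m\to x\beta^{i_L}+x+\varepsilon$. Since $i_L\geq G$,
(\ref{gap}) gives $x\beta<(\beta-1)x\beta^{i_L}$, so this limit lies in
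$(x\beta^{i_L},x\beta^{i_L+1})$. By $(**)$, we get $\fl{z}{B}=Y$ and
$\fl{Z+T}{B}=Z$, as required.

For Claim~2, we have $y_k/a_m\to x\beta^{i_k}$. By~(\ref{room})
and~(\ref{gap}),
\[
0<x\beta^{i_k}-\alpha^{j_k}=x\beta^{i_{k-1}}+\zeta_k<x\beta^{i_{k-1}+1}
\leq\beta^{1-G}x\beta^{i_k}<(1-1/\alpha)\,x\beta^{i_k}\, .
\]
Hence $\alpha^{j_k}<x\beta^{i_k}<\alpha^{j_k+1}$, and $(**)$ gives
$\fl{y_k}{A}=a_{m+j_k}$. Next, $(y_k-a_{m+j_k})/a_m$ tends to
$x\beta^{i_{k-1}}+\zeta_k$, which lies strictly between $x\beta^{i_{k-1}}$ and
$x\beta^{i_{k-1}+1}$. Therefore $\nxt(y_k)=y_{k-1}$ and
$e_1(y_k)/a_m\to\zeta_k$. As $\zeta_k<\varepsilon$ and $\beta^G>K$, we eventually
have $e_1(y_k)<T$ and $Ky_{k-1}<y_k$. Thus $y_k$ is a node.

Three more applications of $(**)$, justified by~(\ref{greedy}), give
$u_\ell(y_k)=a_{m+p_{k,\ell}}$ for $\ell=1,2,3$. In particular
$u_\ell(Y)=a_{m-\ell M}$, because $C_L=(0,0,0)$. If $C_k=(q,c_1,c_2)$, then for
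$\ell=1,2$ the element $u_\ell(y_k)$ comes $c_\ell$ places after $u_\ell(Y)$.
Moreover $u_3(y_k)/u_3(Y)\to\alpha^q\in(\tau_q,\tau_{q+1})$, so $\State_q(y_k)$
eventually holds. Hence $y_k$ represents $C_k$.

For Claim~3, let $y$ be a node, with $m$ and $n$ large. Then
$y>\nxt(y)\geq b_n>\max\{a_0,b_0\}$. Neither rounding in the definition of
$\nxt(y)$ therefore takes its default value, and
\[
y=\fl{y}{A}+\nxt(y)+e_1(y)\, .
\]
Write $y=b_{n+i}$, $\nxt(y)=b_{n+i-d}$, and $\fl{y}{A}=a_{m+j}$, where
$1\leq d\leq i\leq i_L$. Since $Z\leq y\leq Y$, the quotient $y/a_m$ stays in a
fixed compact subset of $(0,\infty)$, and so $j$ is bounded. Thus $(i,d,j)$
ranges over a fixed finite set.

If the claim failed infinitely often, it would fail infinitely often with
the same triple $(i,d,j)$, where $i\notin\{i_1,\ldots,i_L\}$. Divide the
inequalities $K\cdot\nxt(y)<y$ and $0\leq e_1(y)<T$ by $a_m$, and pass to the
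limit. We obtain $\beta^d\geq K$, whence $d\geq d_0$, and
\[
0\leq x\beta^i-\alpha^j-x\beta^{i-d}\leq\varepsilon\, .
\]
This contradicts Proposition~\ref{chain}(2).

Now fix a pair $(m,n)$ for which all three claims hold. By Claim~2, $Y$ is a
node and $\State_0(Y)$ holds. Let $y$ be a node with $\State_q(y)$ for some
$q<f$. By Claims~2 and~3, $y=y_k$ for some $k$ such that $C_k$ has state $q$,
and so $k\geq2$. Then $\nxt(y)=y_{k-1}$ is a node representing the successor
$C_{k-1}$ of $C_k$, and $\Step_q(y)$ holds by $(*)$. Hence $\Psi(Y,Z,T)$ holds,
and by Claim~1 so does $\Phi_{\mathcal{M}}$.

Theorem~\ref{main-theorem} is now proved.

\section{Powers and Linear Recurrences}
\label{applications}

We begin with the problem posed in the Introduction.

\begin{theorem}
\label{powers}
For all multiplicatively independent integers $\alpha,\beta\geq2$, the
$\exists\forall$ Problem for
$\langle\N;0,1,<,+,\alpha^{\N},\beta^{\N}\rangle$ is complete for the recursively
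enumerable sets. In particular, it is undecidable.
\end{theorem}

\begin{proof}
Hardness is Theorem~\ref{main-theorem} with $A=\alpha^{\N}$ and $B=\beta^{\N}$.
For membership, enumerate the possible values of the existential
variables. Each choice leaves a universal sentence, whose truth can be
decided because the Existential Problem is decidable~\cite{KLNOW25}.
\end{proof}

Taking negations, the $\forall^*\exists^*$ fragment is undecidable too.
Relativising quantifiers to the non-negative integers gives both
undecidability statements over $\Z$. Independence cannot be dropped: for
multiplicatively dependent integers, both predicates are definable in
B\"uchi arithmetic over a common base, and the whole theory is
decidable~\cite{Buc60,BHMV94}.

The discussion of recurrences in Section~\ref{ratio} yields a second
consequence of Theorem~\ref{main-theorem}.

\begin{corollary}
\label{lrs}
Let $A$ and $B$ be the sets of non-negative values of two eventually
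positive integer linear recurrence sequences, each having a single
dominant root, possibly repeated. If these roots exceed $1$ and are
multiplicatively independent, then the $\exists^*\forall^*$ fragment of the
theory of $\langle\N;0,1,<,+,A,B\rangle$ is undecidable.
\end{corollary}

For example, $A$ may be the set of Fibonacci numbers and $B=2^{\N}$.
Undecidability also passes to structures in which powers are not
primitive.

\begin{corollary}
\label{transfer}
Let $\alpha,\beta\geq2$ be multiplicatively independent integers. Any expansion
of $\langle\N;0,1,<,+\rangle$ in which $\alpha^{\N}$ and $\beta^{\N}$ are
existentially definable has an undecidable $\exists^*\forall^*$ fragment. This
applies to the expansions by $V_\alpha$ and $V_\beta$, by $n\mapsto\alpha^n$ and
$n\mapsto\beta^n$, and by the single predicate $U=\{2^n+3^n:n\in\N\}$.
\end{corollary}

\begin{proof}
We have $y\notin\alpha^{\N}$ iff $y=0$ or $v<y<\alpha v$ for some
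$v\in\alpha^{\N}$. So the complement of $\alpha^{\N}$ is also existentially
definable, and likewise for $\beta^{\N}$. Every literal involving these two
predicates is therefore equivalent to a universal formula. Substituting
these formulas into an $\exists^*\forall^*$ sentence in negation normal form
preserves its shape, and Theorem~\ref{powers} applies.

The first two examples are immediate. For the third, we use an observation
from~\cite{KNO26}: if $v=2^n+3^n$ and $w=2^{n+1}+3^{n+1}$, then $3v-w=2^n$ and
$w-2v=3^n$. The set $U$ has ratio $3$, so by Lemma~\ref{definability}(1) its
consecutive pairs are defined by a quantifier-free formula. Hence $2^{\N}$
and $3^{\N}$ are existentially definable.
\end{proof}

\section{Extensions and Future Work}
\label{conclusion}

The algebraicity of $\alpha$ and $\beta$ was used only to prove
Proposition~\ref{separation} and to compute the rationals $\tau_q$.
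Theorem~\ref{main-theorem} therefore holds for all computable ratios that
satisfy the two estimates of that proposition. We do not know whether
multiplicative independence alone is enough when the ratios are
transcendental.

A single existential quantifier is the least possible in
Theorem~\ref{powers}, since the universal fragment is decidable. We have made
no attempt to minimise the number $k_0$ of universal quantifiers, and it
would be interesting to know its least value.

Karimov, Nieuwveld, and Ouaknine~\cite{KNO26} prove that Presburger
arithmetic becomes undecidable on adding the value set of one
non-degenerate recurrence with exactly two simple dominant roots. Those
sets are not covered by Corollary~\ref{lrs}, and our proof relies on a
limiting ratio to recognise consecutive elements without quantifiers.
Whether pointers can bring their result down to one alternation is a
natural next question.

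Finally, Corollary~\ref{transfer} says nothing about the existential fragment
of the expansion by $n\mapsto\alpha^n$ and $n\mapsto\beta^n$. Deciding that
fragment would have strong consequences for the digits of certain
transcendental numbers~\cite{KLNOW25}. Our construction needs a universal
quantifier to traverse the list, and so does not appear to reach it.

\end{document}
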